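\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cL{\mathscr{L}}
\def\sX{\mathscr{X}}
\def\sY{\mathscr{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{Cohomology of contact loci by division of jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Budur, Fern\'andez de Bobadilla, L\^e and Nguyen which computes the compactly supported cohomology of a contact locus from a log resolution by a spectral sequence. The proof rests on one formula: the lift of a jet to the resolution is recovered, with a known loss of precision, by a division by a power of $t$. This replaces both the intersection theory on wedges and the fibration theorem for jet schemes used in the original proof.
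\end{abstract}

\maketitle

\section{Introduction and main results}

Denef and Loeser \cite{DL02} showed that the Lefschetz numbers of the monodromy iterates of a function are the Euler characteristics of its contact loci. For an isolated singularity, McLean \cite{Mc} computed the Floer cohomology of these iterates by a spectral sequence attached to a log resolution. Answering a question of his, Budur, Fern\'andez de Bobadilla, L\^e and Nguyen \cite{BFLN} found its counterpart for contact loci. Their theorem led to the arc-Floer conjecture, studied in \cite{BL, LH}, and it has a recent analogue for formal loops \cite{Bu}. In this note we prove it by elementary means.

We first fix the notation, which is that of \cite{BFLN}. Put $R_l=\bC[t]/(t^{l+1})$. For a smooth complex variety $X$ of dimension $d$, let $\cL_l(X)$ be the space of $l$-jets $\gamma:\Spec R_l\to X$. A jet has a center $\gamma(0)\in X$, and a function $g$ defined near the center has a value $g(\gamma)\in R_l$. Given a regular function $f$ on $X$, a non-empty Zariski closed subset $\Sigma$ of $X_0=f^{-1}(0)$, and an integer $m>0$, the \emph{restricted contact locus} is
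$$
\sX_m(f,\Sigma)=\{\gamma\in\cL_m(X)\mid \gamma(0)\in\Sigma,\ f(\gamma)=t^m\}.
$$

A \emph{log resolution} of $(f,\Sigma)$ is a proper morphism $h:Y\to X$, with $Y$ smooth, which is an isomorphism over $X\setminus X_0$ and for which $E=h^{-1}(X_0)$ and $h^{-1}(\Sigma)$ are simple normal crossings divisors. In terms of the irreducible components $E_i$, $i\in S$, of $E$, write
$$
\operatorname{div}(f\circ h)=\sum_{i\in S}m_iE_i,\qquad K_{Y/X}=\operatorname{div}(\det dh)=\sum_{i\in S}(\nu_i-1)E_i.
$$
The resolution is \emph{$m$-separating} if $m_i+m_j>m$ whenever two distinct components $E_i$, $E_j$ meet. As in \cite{BFLN}, the data include an $h$-very ample divisor
$$
W=-\sum_{i\in S}w_iE_i,\qquad w_i\in\bZ_{\ge0}.
$$
Set $k_i=m/m_i$ and
$$
S_m=\{i\in S\mid h(E_i)\subset\Sigma,\ k_i\in\bZ\},\qquad S_{m,p}=\{i\in S_m\mid w_ik_i=-p\}.
$$

Finally, let $E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j$. Near a point of $E_i^\circ$ one has $f\circ h=uy^{m_i}$, with $u$ a unit and $y$ an equation of $E_i$. The pairs $(z,P)\in\bC\times E_i^\circ$ with $u(P)z^{m_i}=1$ form a local covering of $E_i^\circ$. When $y$ is replaced by $\eta y$ for a unit $\eta$, one identifies $(z,P)$ with $(\eta(P)z,P)$. This glues the local coverings to a covering $\tilde E_i^\circ\to E_i^\circ$ of degree $m_i$.

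\begin{theorem}[{\cite[Theorem 1.1]{BFLN}}]\label{main}
For $X$, $f$, $\Sigma$, $m$ as above, every $m$-separating log resolution $h$ and every choice of $W$ give a cohomological spectral sequence
$$
E_1^{p,q}=\bigoplus_{i\in S_{m,p}}H_{2(d(m+1)-k_i\nu_i-1)-(p+q)}(\tilde E_i^\circ,\bZ)\quad\Rightarrow\quad H_c^{p+q}(\sX_m(f,\Sigma),\bZ).
$$
\end{theorem}

We keep the filtration of \cite{BFLN}, so we obtain the same spectral sequence. Jets of high order are sorted into strata according to the divisor $E_i$ met by their lifts, and the strata are filtered by the weight $w_ik_i$. There are then two difficulties.

The first is to show that strata of equal weight do not meet each other's closures. In \cite[Lemma 2.5]{BFLN} this is done with the curve selection lemma, the resolution of the indeterminacy of a wedge, and a computation of intersection numbers. The second is to show that each stratum is a manifold of the right dimension and homotopy type. This is deduced from \cite[Theorem 3.4]{BFLN}, a Zariski locally trivial form of the change of variables theorem of \cite{DL99, Loo}, proved by factoring $h$ into blowups and applying the results of \cite{ELM} on cylinders. We know of no other proof in general. The recent paper \cite[\S 2]{BLSZ}, for instance, refers to that theorem and to \cite[Proposition 3.2]{BBLFP} for the structure of the strata.

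Here one observation, Lemma \ref{lemDiv}, removes both difficulties. Locally over $X$, the divisor $W$ embeds $Y$ in $X\times\bP^N$, and $h^{-1}$ becomes $x\mapsto(x,[g_0(x):\dots:g_N(x)])$ for regular functions $g_j$. The lift of a jet $\gamma$ of weight $a$ is therefore
$$
\bigl(\gamma,\ [t^{-a}g_0(\gamma):\dots:t^{-a}g_N(\gamma)]\bigr),
$$
with a loss of $a$ orders of precision. This expression is continuous in $\gamma$. Its center separates the strata of weight $a$. On each stratum it inverts $h$ up to truncation, which gives the homotopy type and, with the constant rank theorem, smoothness and the dimension.

\begin{example}
Let $h$ be the blowup of the origin of $\bC^2$, let $-W$ be the exceptional curve, and let $g_0,g_1$ be the two coordinates. For $s\neq0$ the arc $\gamma_s=(st,t^2)$ has weight $1$, and its lift $(\gamma_s,[s:t])$ is centered at $[1:0]$. The arc $\gamma_0$ has weight $2$, and its lift is centered at $[0:1]$. So lifting need not be continuous where the weight jumps.
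\end{example}

\begin{rem}
Several ingredients are borrowed. Lemma \ref{lemY} is the usual normal crossings computation, see \cite{DL02} and \cite[Lemmas 2.1 and 2.6]{BFLN}. The closedness of the filtration is proved as in \cite[Lemma 2.3]{BFLN}, and the final use of Poincar\'e duality is also theirs. That the image of a jet determines a lower truncation of it is known from \cite[Lemma 3.4]{DL99}, and for one chart of one blowup the division appears in the second proof of \cite[Lemma 3.1]{BFLN}. The diagonalization of the Jacobian matrix in Lemma \ref{lemMan} is the linear algebra behind the change of variables theorem; see \cite{EM} for a version on tangent spaces to arc spaces. Our contribution is to perform the division for all of $h$ at once, by means of $W$, and to derive the theorem from its continuity.
\end{rem}

\section{Proof of the main results}

All spaces carry the classical topology. On a smooth $d$-dimensional variety, a holomorphic chart identifies the $l$-jets centered in the chart with an open subset of $R_l^d$. For $n\geq l$ we write $\pi^n_l$ for the truncation of $n$-jets to $l$-jets, and $h_l:\cL_l(Y)\to\cL_l(X)$ is the map induced by $h$. Two standard facts, on truncations and on maps of constant rank, are recalled with proofs in the Appendix.

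For $l\ge m$ and $i\in S_m$, define $\sX_m^l=(\pi^l_m)^{-1}(\sX_m(f,\Sigma))$ and
$$
\sY^l_{m,i}=\{\delta\in\cL_l(Y)\mid \delta(0)\in E_i^\circ,\ (f\circ h)(\delta)\equiv t^m \bmod t^{m+1}\},\qquad
\sX^l_{m,i}=h_l(\sY^l_{m,i}).
$$

\begin{lemma}\label{lemY}
Let $l\ge m$. Then
$$
h_l^{-1}(\sX^l_m)=\bigsqcup_{i\in S_m}\sY^l_{m,i}\qquad\text{and}\qquad \sX^l_m=\bigcup_{i\in S_m}\sX^l_{m,i}.
$$
Each $\sY^l_{m,i}$ is a complex submanifold of $\cL_l(Y)$ of dimension $d(l+1)-k_i-1$, homotopy equivalent to $\tilde E_i^\circ$.
\end{lemma}

\begin{proof}
Let $h_l(\delta)\in\sX^l_m$. Since $h^{-1}(\Sigma)$ is a divisor contained in $E$, the center of $\delta$ lies on some $E_i$ with $h(E_i)\subset\Sigma$. If it lay on another $E_j$, then $(f\circ h)(\delta)$ would be divisible by $t^{m_i+m_j}$, hence by $t^{m+1}$. So $\delta(0)\in E_i^\circ$.

Extracting a root of a unit, we find around any point of $E_i^\circ$ a holomorphic chart $(V;y_1,\dots,y_d)$ with $f\circ h=y_1^{m_i}$ and $E\cap V=E_i^\circ\cap V=\{y_1=0\}$. A jet $\delta$ centered in $V$ satisfies $(f\circ h)(\delta)\equiv t^m \bmod t^{m+1}$ if and only if $k_i\in\bZ$ and
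\begin{equation}\label{eqY}
y_1(\delta)\equiv z\,t^{k_i} \bmod t^{k_i+1}\qquad\text{for some $z\in\bC$ with } z^{m_i}=1.
\end{equation}
This proves the first equality and shows that $\sY^l_{m,i}$ is a submanifold of codimension $k_i+1$. Multiplying $y_1$ by a unit $\eta$ multiplies the leading coefficient $z$ by $\eta(\delta(0))$. Hence $\delta\mapsto(z,\delta(0))$ is a well-defined map $\sY^l_{m,i}\to\tilde E_i^\circ$. Over $V$ it is the projection which forgets $dl-k_i$ free coefficients. It is thus a fiber bundle over a manifold with contractible fiber, and so a homotopy equivalence.

Finally, as $X$ is smooth, any $\gamma\in\sX^l_m$ extends to an arc. The function $f$ is non-zero on this arc, so its generic point lies in $X\setminus X_0$, and the arc lifts to $Y$ by the valuative criterion of properness. Thus $\gamma$ is in the image of $h_l$, and the second equality follows from the first.
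\end{proof}

From now on we fix an integer $l\geq m$ such that
\begin{equation}\label{eqL}
l\ge w_ik_i\quad\text{and}\quad l\ge k_i\nu_i\qquad\text{for all } i\in S_m.
\end{equation}

\begin{lemma}\label{lemDiv}
Let $n\ge l$ and $0\le a\le n$.

{\rm (a)} There is a function $\omega:\sX^n_m\to\bZ$ equal to $w_ik_i$ on $\sX^n_{m,i}$ for every $i\in S_m$. The set $\{\omega\ge a\}$ is Zariski closed in $\sX^n_m$.

{\rm (b)} There is a continuous map $\lambda:\omega^{-1}(a)\to\cL_{n-a}(Y)$ such that
\begin{equation}\label{eqLift}
\lambda(h_n(\delta))=\pi^n_{n-a}(\delta)\qquad\text{whenever } h_n(\delta)\in\omega^{-1}(a).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemY}, the stated properties determine all values of $\omega$ and $\lambda$. Local constructions will therefore agree on overlaps, and we may restrict to jets centered in a small affine open set $U\subset X$. Since $W$ is $h$-very ample, $\cO_Y(W)$ is generated on $h^{-1}(U)$ by sections $s_0,\dots,s_N$ such that
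$$
\iota=(h,[s_0:\dots:s_N]):h^{-1}(U)\longrightarrow U\times\bP^N
$$
is a closed embedding. We have $\cO_Y(W)\subset\cO_Y$ because $w_i\geq0$, and $h_*\cO_Y=\cO_X$ because $h$ is proper birational and $X$ is normal. So $s_j=g_j\circ h$ for regular functions $g_j$ on $U$.

Let $\gamma=h_n(\delta)$ with $\delta\in\sY^n_{m,i}$. Near $\delta(0)$ the ideal $\cO_Y(W)$ is generated by $y_1^{w_i}$. Hence $g_j\circ h=y_1^{w_i}b_j$, where the functions $b_j$ have no common zero and $\iota=(h,[b_0:\dots:b_N])$. By \eqref{eqY}, there is a unit $\varepsilon\in R_n$ such that
\begin{equation}\label{eqKey}
g_j(\gamma)=t^{w_ik_i}\,\varepsilon\, b_j(\delta)\qquad\text{for } j=0,\dots,N.
\end{equation}
At least one $b_j(\delta)$ is a unit, and $w_ik_i\le n$. So $\omega(\gamma):=\min_j\ord_t g_j(\gamma)$ equals $w_ik_i$. The condition $\omega\ge a$ is the vanishing of the first $a$ coefficients of all $g_j(\gamma)$. This proves (a).

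Division by $t^a$ is a linear isomorphism $t^aR_n\to R_{n-a}$. If $\omega(\gamma)=a$, the elements $t^{-a}g_j(\gamma)\in R_{n-a}$ are defined and one of them is a unit. We thus have a continuous map
$$
\omega^{-1}(a)\to\cL_{n-a}(U\times\bP^N),\qquad
\gamma\mapsto\bigl(\pi^n_{n-a}(\gamma),\ [t^{-a}g_0(\gamma):\dots:t^{-a}g_N(\gamma)]\bigr).
$$
By \eqref{eqKey} it sends $h_n(\delta)$ to $\iota\circ\pi^n_{n-a}(\delta)$, since the unit $\varepsilon$ cancels in homogeneous coordinates. In particular, it takes values in $\cL_{n-a}(h^{-1}(U))$, which $\iota$ embeds as a closed subspace of $\cL_{n-a}(U\times\bP^N)$. This proves (b).
\end{proof}

On $\sX^l_m$, set
$$
F_p=\{\omega\ge-p\},\qquad F_{(p)}=F_p\setminus F_{p-1}=\bigcup_{i\in S_{m,p}}\sX^l_{m,i}.
$$
The $F_p$ form an increasing filtration by closed subsets, with $F_{-l-1}=\emptyset$ and $F_0=\sX^l_m$.

\begin{lemma}\label{lemSep}
The sets $\sX^l_{m,i}$, $i\in S_m$, are pairwise disjoint, and $\sX^l_{m,i}$ is open and closed in $F_{(p)}$ if $i\in S_{m,p}$. Moreover, $\sX^n_{m,i}=(\pi^n_l)^{-1}(\sX^l_{m,i})$ for all $n\ge l$.
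\end{lemma}

\begin{proof}
The sets $F_{(p)}$ are pairwise disjoint. On a non-empty $F_{(p)}$, consider the continuous map $c:\gamma\mapsto\lambda(\gamma)(0)\in Y$. By \eqref{eqLift} it sends $\sX^l_{m,i}$ into $E_i^\circ$, which meets no other $E_j$. Hence the finitely many sets $\sX^l_{m,i}=c^{-1}(E_i)$, $i\in S_{m,p}$, are disjoint and closed in $F_{(p)}$. As they cover it, they are also open.

The sets $\sX^n_{m,i}$ cover $\sX^n_m=(\pi^n_l)^{-1}(\sX^l_m)$, and $\pi^n_l$ maps them into the disjoint sets $\sX^l_{m,i}$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lemHom}
For $i\in S_m$, the map $h_l:\sY^l_{m,i}\to\sX^l_{m,i}$ is a homotopy equivalence and has a continuous section.
\end{lemma}

\begin{proof}
Take $a=w_ik_i$ and $n=l+a$ in Lemma \ref{lemDiv}. By \eqref{eqLift} we have maps
$$
\sY^n_{m,i}\xrightarrow{\ h_n\ }\sX^n_{m,i}\xrightarrow{\ \lambda\ }\sY^l_{m,i}\xrightarrow{\ h_l\ }\sX^l_{m,i}
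$$
with $\lambda h_n=\pi^n_l$. Also $h_l\lambda=\pi^n_l$, because $h_l\lambda h_n=h_l\pi^n_l=\pi^n_lh_n$ and the first arrow is surjective. For both truncations the source is the full preimage of the target: on $Y$ by definition, and on $X$ by Lemma \ref{lemSep}. By Lemma \ref{lemTr}, both are homotopy equivalences. So $\lambda$ has a right and a left homotopy inverse. It is therefore a homotopy equivalence, and then so is $h_l$. By Lemma \ref{lemTr} again, $h_l\lambda$ has a continuous section $\sigma$, and $\lambda\sigma$ is a section of $h_l$.
\end{proof}

\begin{lemma}\label{lemMan}
For $i\in S_m$, the set $\sX^l_{m,i}$ is a complex manifold of dimension $d(l+1)-k_i\nu_i-1$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lemHom} and \ref{lemRk}, it suffices to show that $h_l:\sY^l_{m,i}\to\cL_l(X)$ has this rank at every point $\delta$. Use the chart of \eqref{eqY} on $Y$ and any chart on $X$, and let $J$ be the Jacobian matrix of $h$. By the chain rule, the differential at $\delta$ of $h_l:\cL_l(Y)\to\cL_l(X)$ is
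$$
J(\delta):R_l^d\to R_l^d.
$$
The function $\det J$ is a unit times $y_1^{\nu_i-1}$. So $\det J(\delta)$ has order $e=k_i(\nu_i-1)$, where $e\le l-k_i$ by \eqref{eqL}. Lift $J(\delta)$ to $\bC[[t]]$ and put it in Smith normal form. Up to invertible matrices on both sides, $J(\delta)$ is then diagonal with entries $t^{e_1},\dots,t^{e_d}$, where $\sum e_j=e$. Hence its kernel has dimension $e$ over $\bC$ and lies in
$$
t^{l+1-e}R_l^d\subset t^{k_i+1}R_l^d.
$$
Translation by $t^{k_i+1}R_l^d$ preserves \eqref{eqY}, so the whole kernel is tangent to $\sY^l_{m,i}$. The rank of $h_l$ on $\sY^l_{m,i}$ is therefore $d(l+1)-k_i-1-e=d(l+1)-k_i\nu_i-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use integral coefficients. The open sets $U_p=\sX^l_m\setminus F_{p-1}$ form a finite decreasing filtration of $\sX^l_m$. The long exact sequences
$$
\cdots\to H^*_c(U_{p+1})\to H^*_c(U_p)\to H^*_c(F_{(p)})\to H^{*+1}_c(U_{p+1})\to\cdots
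$$
form an exact couple. After shifting $q$ by $2d(l-m)$, its spectral sequence reads
$$
E_1^{p,q}=H_c^{p+q+2d(l-m)}(F_{(p)})\quad\Rightarrow\quad H_c^{p+q+2d(l-m)}(\sX^l_m).
$$
The abutment is $H_c^{p+q}(\sX_m(f,\Sigma))$ by Lemma \ref{lemTr}. By Lemma \ref{lemSep}, $E_1^{p,q}$ is the direct sum over $i\in S_{m,p}$ of the groups
\begin{align*}
H_c^{p+q+2d(l-m)}(\sX^l_{m,i})
&\simeq H_{2(d(m+1)-k_i\nu_i-1)-(p+q)}(\sX^l_{m,i})\\
&\simeq H_{2(d(m+1)-k_i\nu_i-1)-(p+q)}(\tilde E_i^\circ).
\end{align*}
The first isomorphism is Poincar\'e duality on the complex manifold of Lemma \ref{lemMan}. The second comes from the homotopy equivalences of Lemmas \ref{lemHom} and \ref{lemY}.
\end{proof}

\begin{rem}
The proof works at the explicit level \eqref{eqL}. It does not use two assumptions made in \cite{BFLN}: that $h$ is a composition of blowups with smooth centers, and that $w_i=0$ for non-exceptional $E_i$. The Zariski local triviality of $h_l$ is neither used nor reproved.
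\end{rem}

\section{Appendix}

The two facts below are standard and do not involve $f$ or $h$. The second is a variant of the fact that a holomorphic retract of a manifold is a manifold.

\begin{lemma}\label{lemTr}
Let $Z$ be a smooth variety of dimension $d$, let $n\geq l\ge 0$, let $B$ be any subset of $\cL_l(Z)$, and put $B'=(\pi^n_l)^{-1}(B)$. Then $\pi^n_l:B'\to B$ is a homotopy equivalence and has a continuous section. If $B$ is locally closed, then $H_c^{*+2d(n-l)}(B',\bZ)\simeq H^*_c(B,\bZ)$.
\end{lemma}

\begin{proof}
By induction we may assume $n=l+1$. For a change of charts $\phi$ and $v\in\bC^d$, Taylor's formula gives $\phi(\gamma+t^{n}v)=\phi(\gamma)+t^{n}d\phi_{\gamma(0)}(v)$ in $R_n^d$. So $\cL_n(Z)\to\cL_l(Z)$ is a bundle of complex affine spaces with affine transition maps. A partition of unity gives a continuous section, which makes it a topological complex vector bundle of rank $d$. Restricting this bundle to $B$ proves the first assertion, and the second is its Thom isomorphism.
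\end{proof}

\begin{lemma}\label{lemRk}
Let $\phi:M\to M'$ be a holomorphic map of constant rank $r$ between complex manifolds, and give $B=\phi(M)$ the subspace topology. If $\phi:M\to B$ has a continuous section $\sigma$, then $B$ is a locally closed complex submanifold of $M'$ of dimension $r$.
\end{lemma}

\begin{proof}
Let $x\in B$. By the constant rank theorem, $\sigma(x)$ has an open neighborhood $O$ such that $\phi(O)$ is a locally closed submanifold of dimension $r$. We have $x\in \sigma^{-1}(O)\subset\phi(O)\subset B$. The set $\sigma^{-1}(O)$ is open in $B$, hence also in $\phi(O)$. It is thus a neighborhood of $x$ in $B$ and a submanifold of dimension $r$.
\end{proof}

\end{document}
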